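\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[Thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\epsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fJ}{\mathfrak{J}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}

\title[Nearly optimal density for inhomogeneous forms]{Nearly optimal density for inhomogeneous quadratic forms: fixed forms and algebraic shifts}
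\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove an effective inhomogeneous Oppenheim theorem in which both the form and the shift are fixed, and the exponent is optimal up to an absolute additive constant. Let $Q$ be a rational indefinite form in $n$ variables and let $\alpha$ be a real algebraic vector with $1,\alpha_1,\dots,\alpha_n$ linearly independent over $\Q$. Then the values $Q(v+\alpha)$ at integer vectors of norm at most $T$ come within $T^{-\kappa}$ of every target, for any $\kappa<n-14$ and all large $T$. No exponent above $n-2$ is possible. The proof combines the circle method with the Subspace Theorem, through a bound for slopes of filtrations on a quotient of an exterior algebra.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Given a non-degenerate quadratic form $Q$ on $\R^n$ and a \textit{shift} $\alpha\in\R^n$, write
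$$Q_\alpha(v)=Q(v+\alpha).$$
If $Q$ is indefinite and rational, $n\geq 3$ and $\alpha\notin\Q^n$, then $Q_\alpha(\Z^n)$ is dense in $\R$. This is part of the inhomogeneous Oppenheim theorem of Margulis and Mohammadi \cite{MM}. The effective problem is to determine, for a target $\xi\in\R$, the exponents $\kappa$ for which
\begin{equation}\label{e:main}
|Q_\alpha(v)-\xi|<T^{-\kappa},\qquad |v|\leq T
\end{equation}
can be solved with $v\in\Z^n$ once $T$ is large. About $T^{n-2}$ of these values fall in a bounded interval, so the most one can hope for is $\kappa<n-2$.

Exponents of this size are known for random data. For a given target, Ghosh, Kelmer and Yu \cite{GKY1} reached $n-2$ for almost every form, when the shift is rational or generic. In \cite{GKY2} they fixed a rational form and treated almost every shift, using spectral gaps. The resulting exponent is optimal for $n=3,4$, but it equals $2$ in signature $(n-1,1)$ for all $n\geq4$, and it never exceeds $n/2$. Neither result applies to any particular irrational $Q_\alpha$.

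Much less is known about individual forms. Polynomial rates under Diophantine conditions were obtained for homogeneous forms by Buterus, G\"otze, Hille and Margulis \cite{BGHM} when $n\geq5$, and by Lindenstrauss, Mohammadi, Wang and Yang \cite{LMWY} when $n=3$. For a rational form with a fixed shift, Str\"ombergsson and Vishe \cite{SV} proved a small power saving for a family of signature $(2,2)$, and Kelmer \cite{Kel} obtained $\kappa<1/8$ for $\Q$-isotropic ternary forms with an irrational algebraic shift. The survey of Das and Ghosh \cite{DG} records the case of rational forms with a fixed irrational shift as open.

We treat all rational forms and all algebraic shifts, with a loss in the exponent that does not grow with $n$. Define the \textit{rank} $r$ of $\alpha$ by
$$r+1=\dim_\Q(\Q+\Q\alpha_1+\dots+\Q\alpha_n).$$

\begin{Thm}\label{t:main}
Let $Q$ be a non-degenerate indefinite rational form in $n$ variables, let $\alpha\in\R^n$ be an algebraic vector of rank $r$, and let $0<\kappa<r-14$. There are $c,T_0>0$ such that \eqref{e:main} has an integer solution for every $T\geq T_0$ and every $\xi$ with $|\xi|\leq cT^2$. In particular, any $\kappa<n-14$ is admissible when $1,\alpha_1,\dots,\alpha_n$ are linearly independent over $\Q$.
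\end{Thm}

For example, the last assertion applies to $\alpha_i=2^{i/(n+1)}$, in any indefinite signature. For $n\geq 9$ the proof allows any positive $\kappa$ smaller than
\begin{equation}\label{e:kappa0}
\kappa_0(n,r)=\frac{(r+1)(n-1)}{n+1}\max_{\substack{p\in\Z\\ 3\leq p\leq n/3}}\Big(1-\frac2p\Big)\Big(1-\frac{2}{n+3-2p}\Big)-1 .
\end{equation}
For $r=n=20,30,100$ this exceeds $9.3$, $18.6$ and $87.1$ respectively.

\begin{rem}
If $\kappa>\min\{r,n-2\}$ the conclusion fails for almost every $\xi$. Indeed, the values with $|v|\leq T$ occupy $O(T^r)$ classes modulo $1$, and by Theorem \ref{t:count} below only $O(T^{n-2})$ of them lie in a bounded interval. So for $r=n$ our exponent is within $12$ of the best possible. We do not reach $n-2$, and we get nothing for small $n$. Also, while the exponent is explicit, $T_0$ comes from the Subspace Theorem and is not.
\end{rem}

\begin{rem}
For special shifts a large exponent is easy to get. Suppose that $Q=v_1v_2+v_3v_4+Q_1(v_5,\dots,v_n)$ and $\alpha_1=\dots=\alpha_4=0$. One can then approximate $\xi$ modulo $1$ using the last $n-4$ variables, which is a linear problem, and correct the integer part using the first four. This gives any $\kappa<r$. When $r=n$ no such separation of variables is available.
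\end{rem}

Theorem \ref{t:main} follows from an asymptotic formula, which holds in every signature and is uniform in the position of the interval.

\begin{Thm}\label{t:count}
Let $Q$ be a non-degenerate rational form in $n\geq9$ variables, let $\alpha\in\R^n$ be algebraic of rank $r$, and let $0<\kappa<\kappa_0(n,r)$. There is $\nu>0$ such that for every non-negative $\Phi\in C_c^\infty(\R^n)$ and every bounded interval $I$ with $|I|\geq T^{-\kappa}$,
$$\sum_{\substack{v\in\Z^n\\ Q_\alpha(v)\in I}}\Phi(v/T)=\int_{Q_\alpha(v)\in I}\Phi(v/T)\,dv+O\big(|I|T^{n-2-\nu}\big).$$
The implied constant depends only on $Q,\alpha,\kappa$ and $\Phi$.
\end{Thm}

When $Q$ is positive definite, the numbers $Q_\alpha(v)$ are, up to scaling, the eigenvalues of a flat torus with Aharonov--Bohm flux $\alpha$, studied by Marklof \cite{Mar}. Their mean spacing near $\lambda$ is of order $\lambda^{1-n/2}$. For $r=n$ the next result shows that \textit{all} gaps near $\lambda$ are at most $\lambda^{7-n/2+o(1)}$ when $n\geq15$.

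\begin{Cor}\label{c:definite}
In Theorem \ref{t:count} assume that $Q$ is positive definite. For some $\nu>0$, uniformly for $\lambda^{-\kappa/2}\leq h\leq1$,
$$\#\{v\in\Z^n\ |\ \lambda\leq Q_\alpha(v)\leq\lambda+h\}=\tfrac n2\vol\{Q\leq1\}\,h\lambda^{n/2-1}\big(1+O(\lambda^{-\nu})\big).$$
\end{Cor}

The argument also covers generic shifts, as in \cite{GKY2}, and one random parameter is enough.

\begin{Thm}\label{t:curves}
Let $D\subseteq\R^d$ be open and connected, and let $\alpha:D\to\R^n$ be an analytic map whose image lies in no affine hyperplane. For almost every $z\in D$, the conclusions of Theorems \ref{t:main} and \ref{t:count} hold for the shift $\alpha(z)$, with $r=n$.
\end{Thm}

Finally, we get the same exponent for linear forms on quadrics and for a class of homogeneous forms. For the first problem, see Sargent \cite{Sar} for density, and Ghosh, Gorodnik and Nevo \cite{GGN} for rates in the generic case.

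\begin{Thm}\label{t:quadric}
Let $Q$ be a non-degenerate integral form in $n+1$ variables. Let $L$ be a linear form whose coefficients are real, algebraic and linearly independent over $\Q$, and assume that $Q|_{\ker L}$ is non-degenerate and indefinite. Fix $0<\kappa<n-14$ and $\xi\in\R$. For all large $T$, each of the following has a solution $x\in\Z^{n+1}$ with $0<|x|\leq T$.
\begin{enumerate}
\item $Q(x)=N$ and $|L(x)-\xi|<T^{-\kappa}$, for any fixed $N\in Q(\Z^{n+1}\setminus\{0\})$.
\item $|Q(x)+\theta L(x)^2-\xi|<T^{-\kappa}$, for any fixed real $\theta\neq0$.
\end{enumerate}
\end{Thm}

We now describe the method and the origin of the exponent. Detecting the inequality in \eqref{e:main} by Fourier inversion leads to an average of theta sums of typical size $T^{n/2}$, against a main term of size $T^{n-2-\kappa}$. Bounding these sums in absolute value, one cannot expect to pass $\kappa=n/2-2$. We therefore keep the inequality inside the sum. For integral $Q$, the problem is to solve the equation $Q(v)=y$ in integers lying in the slab
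$$|v|\leq T,\qquad |y+\nabla Q(\alpha)\cdot v+Q(\alpha)-\xi|<T^{-\kappa}.$$
The circle method does this if the sum of $e(t(Q(v)-y))$ over the slab saves more than $T^2$ on the minor arcs. The difficulty is that for $\kappa$ near $n-14$ the slab contains only about $T^{14}$ integer points. They form a progression with sides of length about $T^{14/(n+1)}$, on which $Q$ has coefficients nearly as large as $T^2$.

As in the work of Davenport \cite{Dav}, G\"otze \cite{Go} and \cite{BGHM}, the sum is controlled by the covolumes of sublattices of a symplectic lattice $\Lambda_t$. The Subspace Theorem does not apply to $\Lambda_t$, since $t$ is an arbitrary real number. Our first main step removes $t$. In Pl\"ucker coordinates $t$ acts as multiplication by $e^{t\omega}$, for a rational $2$-form $\omega$, so it acts trivially modulo $\omega$. We apply the Subspace Theorem in this quotient. A sublattice that vanishes in the quotient is shown to determine a rational number, and it has small covolume only if $t$ lies in the major arc around that number.

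The strength of the Subspace Theorem depends on the slopes of all rational subspaces of the quotient. Our second main step, Theorem \ref{t:slope}, shows that in the degrees we use, dividing by $\omega$ increases the largest total slope by only a bounded amount. This is why the loss in Theorem \ref{t:main} does not depend on $n$.

\section{Preliminaries and notation}
\subsection{Notation}\label{s:notation}
We put $e(x)=e^{2\pi ix}$ and write $|\cdot|$ for a fixed Euclidean norm on any finite-dimensional space. The symbols $\ll$, $\asymp$ and $O$ have their usual meaning.

Let $n\geq9$, $m=n+1$ and $V=\R^m$. We identify the integral forms in $V^*$ with $\Z^m$. Fix a quadratic polynomial $F\in\Z[x_1,\dots,x_m]$. Its Hessian $J$ is viewed both as a symmetric bilinear form and as a map $V\to V^*$. Fix also a nonzero $L\in V^*$ such that
\begin{equation}\label{e:nondeg}
J|_{\ker L}\ \text{is non-degenerate}.
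\end{equation}
In particular $\rank J\geq n$. The main example, for an integral form $Q$ and a shift $\alpha$, is
\begin{equation}\label{e:example}
F(v,y)=Q(v)-y,\qquad L(v,y)=y+\nabla Q(\alpha)\cdot v .
\end{equation}
Implied constants may depend on $F$, $L$, the test functions and the exponents, but not on $T$, the target or the variable $t$ of the circle method. We always take $T$ large.

\subsection{Exterior algebra}
Let $E$ be a real or complex vector space with a symmetric bilinear form $J$. Let $R(E)=\bigwedge(E^*\oplus E^*)$ be the algebra of alternating forms on $E\oplus E$. For $y\in E^*$ we denote its two copies in $R(E)$ by $y$ and $y'$. Using any pair of dual bases $b_i,b_i^*$, define
$$\omega=\sum_{i,j}J(b_i,b_j)\,b_i^*(b_j^*)',\qquad M(E)=R(E)/\omega R(E).$$
The parts of degree $k$ are $R_k(E)$ and $M_k(E)$, and we omit $E$ when $E=V$. As $\omega$ is then integral, the image $M_k(\Z)$ of the standard lattice $R_k(\Z)$ is a lattice in $M_k$.

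The $2$-form $\omega$ has rank $2\rank J$. On a symplectic space of dimension $2\rho$, multiplication by $\omega^{\rho-i}$ is injective on $i$-forms for $i\leq\rho$. This is the linear hard Lefschetz theorem \cite[Proposition 1.2.30]{Huy}. Splitting off the radical, we get that
\begin{equation}\label{e:Lefschetz}
\text{multiplication by $\omega^c$ is injective on $R_i(E)$ if $i+c\leq\rank J$.}
\end{equation}

A nonzero $L\in E^*$ defines a filtration of $R(E)$ by
$$\cF^0=R(E),\quad \cF^1=LR(E)+L'R(E),\quad \cF^2=LL'R(E),\quad \cF^3=0,$$
and hence filtrations of $R_k(E)$ and $M_k(E)$, denoted in the same way. For a subspace $U$ and a vector $x$ in either space, and for $0<\delta\leq1$, put
$$\deg_LU=\sum_{a\geq1}\dim(U\cap\cF^a),\qquad |x|_\delta=\max_{0\leq a\leq2}\delta^a\dist(x,\cF^{a+1}).$$

\subsection{Regular linear forms}
For integers $m\geq3$ and $0\leq k<m$ let
$$f(k,m)=\frac{k(m-k+2)}{(m-2)(m-k)},\qquad \mu_k=mf(k,m)\geq k.$$
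The following is the only Diophantine property of $L$ that we use.

\begin{Def}
The form $L$ is \textit{$s$-regular} if for every $\eta>0$ we have, uniformly in $0<\delta\leq1$ and $x\neq0$,
$$|x|_\delta\gg_\eta\delta^{k/s+\eta}\quad(x\in R_k(\Z),\ k\geq0),\qquad |x|_\delta\gg_\eta\delta^{\mu_k/s+\eta}\quad(x\in M_k(\Z),\ 0\leq k<m).$$
\end{Def}

\begin{Thm}\label{t:regular}
\begin{enumerate}
\item If $L$ satisfies \eqref{e:nondeg} and its coefficients are algebraic and span a $\Q$-vector space of dimension $s$, then $L$ is $s$-regular.
\item For $\alpha(z)$ as in Theorem \ref{t:curves}, the form $L$ in \eqref{e:example} is $m$-regular for almost every $z$.
\end{enumerate}
\end{Thm}
The proof is postponed to Sections \ref{s:slopes} and \ref{s:regular}, which do not depend on Sections \ref{s:reduction} and \ref{s:covolume}.

\subsection{Norms}
Fix $u_1,\dots,u_n\in V^*$ completing $L$ to a basis. In the example \eqref{e:example} we take $u_i=v_i$. For $\kappa>0$ let
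$$\e=T^{-\kappa},\qquad \delta=\e/T,\qquad g_Tx=\Big(\frac{u_1(x)}T,\dots,\frac{u_n(x)}T,\frac{L(x)}\e\Big),\qquad X=|\det g_T|^{-1}\asymp\e T^n.$$
The norm $\|x\|=|g_Tx|$ on $V$ induces Euclidean norms on $V^*$, on direct sums and on exterior powers. All of these depend on $T$ and are denoted by $\|\cdot\|$.

The monomials in $u_i,u_i',L,L'$ are orthogonal. Such a monomial of degree $k$, with $a$ factors from $\{L,L'\}$, has norm $T^k\delta^a$. Hence $\|x\|\asymp T^k|x|_\delta$ on $R_k$. If $L$ is $s$-regular and $P=T\delta^{1/s}$, then for every $\eta>0$
\begin{align}
\|x\|&\gg T^{-\eta}P^k &&(0\neq x\in R_k(\Z)),\label{e:RegR}\\
\|x+\omega z\|&\gg T^{k-\eta}\delta^{\mu_k/s}&&(x\in R_k(\Z)\setminus\omega R,\ z\in R_{k-2},\ k<m).\label{e:RegM}
\end{align}

\section{Reduction to a lower bound for covolumes}\label{s:reduction}
We make three reductions: to counting zeros of $F$ in a slab, then to bounding an exponential sum, and then to a statement in the geometry of numbers.

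\subsection{Reduction to counting in a slab}
Fix a real $\Psi\in C_c^\infty(\R^m)$. For $x_0\in V$ write $\Psi_T(x)=\Psi(g_T(x-x_0))$. For coprime $a,q$ and $\tau\in\R$ let
$$G(a/q)=q^{-m}\sum_{x\bmod q}e(aF(x)/q),\qquad \cI(\tau)=\int_V\Psi_T(x)e(\tau F(x))\,dx.$$
We have the standard bounds
\begin{equation}\label{e:GI}
G(a/q)\ll q^{-n/2},\qquad \cI(\tau)\ll X(1+T^2|\tau|)^{-n/2}.
\end{equation}
The first holds since $|G(a/q)|^2\leq q^{-m}\#\{x\bmod q\ |\ Jx\equiv0\}$. For the second, substitute $y=g_T(x-x_0)$ and fix $y_m$. The phase is then quadratic in $y_1,\dots,y_n$, with non-degenerate Hessian $\tau T^2J|_{\ker L}$, and the usual bound for such integrals is uniform in the linear term. Thus
$$\fS=\sum_{q\geq1}\sum_{\substack{a\bmod q\\(a,q)=1}}G(a/q),\qquad \fJ=\int_\R\cI(\tau)\,d\tau$$
converge absolutely, and $\fJ\ll\e T^{n-2}$.

\begin{Thm}\label{t:slab}
Assume that $L$ is $s$-regular and that $0<\kappa<\kappa_0(n,s-1)$. There is $\nu>0$ such that, uniformly for $x_0\in V$ with $|Jx_0|\leq T$,
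$$\sum_{\substack{x\in\Z^m\\F(x)=0}}\Psi_T(x)=\fS\fJ+O(\e T^{n-2-\nu}).$$
\end{Thm}

The results of the introduction are deduced from this in Section \ref{s:proofs}. Until then we keep the hypotheses of Theorem \ref{t:slab}. Let $p$ attain the maximum in \eqref{e:kappa0} and let $k=2p$. Then $n\geq3p$ and $m\geq2p+2$. The assumption on $\kappa$ says exactly that $1+\kappa<s(k-4)/\mu_k$, so for some $\nu_0>0$
\begin{equation}\label{e:H}
P^k\geq T^k\delta^{\mu_k/s}=T^{4+4\nu_0}.
\end{equation}
Fix $0<\eta<1/k$ with $(k+1)\eta\leq2\nu_0$, and let $P_0=PT^{-\eta}$. Then $T^{3/k}\leq P_0\leq T^{1-\eta}$.

\subsection{Reduction to the minor arcs}
The sum in Theorem \ref{t:slab} equals $\int_0^1S(t)\,dt$, where
$$S(t)=\sum_{x\in\Z^m}\Psi_T(x)e(tF(x)).$$
Let $\fM\subset\R$ be the union, over all reduced fractions $a/q$ with $q\geq1$, of the sets
$$\{t\ |\ q\max\{1,T^2|t-a/q|\}\leq P_0\}.$$
These sets are disjoint since $2P_0^2<T^2$.

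\begin{Lem}\label{l:major}
We have $\int_{\fM\cap[0,1]}S(t)\,dt=\fS\fJ+O(XT^{-2}P_0^{2-n/2})$.
\end{Lem}
\begin{proof}
Let $t=a/q+\tau$ lie in the arc around $a/q$. We split the sum into classes modulo $q$ and apply Poisson summation, obtaining
$$|S(t)-G(a/q)\cI(\tau)|\leq\sum_{0\neq y\in\Z^m}\Big|\int_V\Psi_T(x)e(\tau F(x))e(-y(x)/q)\,dx\Big|.$$
As $|Jx_0|\leq T$, the first and second derivatives of $F$ in the variable $g_T(x-x_0)$ are $O(T^2)$ on the support of $\Psi$. So in this variable the derivatives of order $\ell$ of $\Psi_Te(\tau F)$ are $O_\ell((P_0/q)^\ell)$, while the frequency has length $\|y\|/q$. Integration by parts bounds each term by $O_\ell(X(P_0/\|y\|)^\ell)$.

By \eqref{e:RegR} in degree one, $\|y\|\gg T^{\eta/2}P_0$, and trivially $\|y\|\gg\e|y|$. Use the trivial bound for $m+1$ of the $\ell$ factors and the other bound for the rest. For large $\ell$ the sum over $y\neq0$ is then smaller than any fixed power of $T$.

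It remains to complete the integrals over $|\tau|\leq P_0/(qT^2)$ and the sum over $q\leq P_0$. By \eqref{e:GI} the error is
$$\ll XT^{-2}\Big(\sum_{q\leq P_0}q^{1-n/2}(P_0/q)^{1-n/2}+\sum_{q>P_0}q^{1-n/2}\Big)\ll XT^{-2}P_0^{2-n/2}.\qedhere$$
\end{proof}

\subsection{Reduction to covolumes}
Consider the lattice
$$\Lambda_t=\{(x,y-tJx)\ |\ x,y\in\Z^m\}\subset V\oplus V^*.$$
The next lemma is a version of the classical Weyl differencing argument; compare \cite{Dav,Go,BGHM}.

\begin{Lem}\label{l:Weyl}
For every $t$ there are linearly independent $z_1,\dots,z_m\in\Lambda_t$ with
$$|S(t)|^2\ll X\,\|z_1\wedge\dots\wedge z_m\|^{-1}.$$
\end{Lem}
\begin{proof}
Expand the square and apply Poisson summation to the inner sum, which is empty unless $\|x\|\ll1$. This gives
$$|S(t)|^2\leq\sum_{x}\Big|\sum_{\tilde x}\Psi_T(\tilde x+x)\Psi_T(\tilde x)e(tJ(x,\tilde x))\Big|\ll X\sum_{z\in\Lambda_t}(1+\|z\|)^{-2m-1}.$$
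Let $\lambda_1\leq\dots\leq\lambda_{2m}$ be the successive minima of $\Lambda_t$. The ball of radius $\rho$ about the origin contains $O(\prod_i(1+\rho/\lambda_i))$ lattice points, so the last sum is $O(\prod_i(1+\lambda_i^{-1}))$.

Since $J$ is symmetric, $\Lambda_t$ is self-dual for the standard symplectic form on $V\oplus V^*$, and so it is isometric to its Euclidean dual. Mahler's transference theorem \cite[Chapter VIII]{Cas} then gives $\lambda_m\lambda_{m+1}\asymp1$. Hence $\lambda_m\ll1\ll\lambda_{m+1}$, and the product is $O((\lambda_1\cdots\lambda_m)^{-1})$. Take independent vectors with $\|z_i\|=\lambda_i$, and note that $\|z_1\wedge\dots\wedge z_m\|\leq\lambda_1\cdots\lambda_m$.
\end{proof}

We have thus reduced the problem to the following estimate.

\begin{Prop}\label{p:covolume}
If $t\notin\fM$, then any linearly independent $z_1,\dots,z_m\in\Lambda_t$ satisfy
$$X\|z_1\wedge\dots\wedge z_m\|\gg T^{4+2\nu_0}.$$
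\end{Prop}

Indeed, Lemma \ref{l:Weyl} then gives $S(t)\ll XT^{-2-\nu_0}$ outside $\fM$. Together with Lemma \ref{l:major} this proves Theorem \ref{t:slab}.

\section{Lower bounds for covolumes}\label{s:covolume}
In this section we prove Proposition \ref{p:covolume} and deduce the main results.

\subsection{Pl\"ucker coordinates}
For $x\in V$ let $\iota_x$ be the odd derivation of $R$ with $\iota_xy=y(x)$ and $\iota_xy'=0$ for $y\in V^*$. For $(x,y)\in V\oplus V^*$ define an operator on $R$ by
$$c(x,y)\phi=\iota_x\phi+y'\phi.$$
These operators anticommute. Let $\Omega\in R_m$ be the product of the standard basis of the first copy of $V^*$. We get a linear map
$$\Theta:\textstyle\bigwedge^m(V\oplus V^*)\to R,\qquad \Theta(z_1\wedge\dots\wedge z_m)=c(z_1)\cdots c(z_m)\Omega.$$
Take dual bases $b_i,b_i^*$. Up to factors $\pm\Omega(b_1,\dots,b_m)$, the map $\Theta$ sends the associated basis of $\bigwedge^m(V\oplus V^*)$ bijectively to the monomials with equally many primed and unprimed factors. Choosing the $b_i$ orthonormal, we see that $\|\Theta(\cdot)\|=X\|\cdot\|$.

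Fix linearly independent $(x_1,y_1),\dots,(x_m,y_m)\in\Z^m\oplus\Z^m$, and let $W$ be their span. Put
$$w(t)=\Theta\Big(\bigwedge_{i=1}^m(x_i,y_i-tJx_i)\Big),\qquad w=w(0).$$
Then $w(t)$ is a polynomial in $t$ with integral coefficients, and our task is to bound $\|w(t)\|$ from below. From $\iota_x\omega=(Jx)'$ we get $c(x,y-tJx)e^{t\omega}=e^{t\omega}c(x,y)$. Since $\omega\Omega=0$, this yields
\begin{equation}\label{e:flow}
w(t)=e^{t\omega}w.
\end{equation}

We write $w_i$ and $w(t)_i$ for the components of degree $2i$. They collect the terms with $i$ multiplications and $m-i$ contractions. Let $j$ be the least index with $w_j\neq0$. Then $x_1,\dots,x_m$ span a space of dimension at least $m-j$, and by \eqref{e:flow}
\begin{equation}\label{e:invariants}
w(t)_j=w_j,\qquad w(t)_p\equiv w_p\pmod{\omega R}.
\end{equation}

\subsection{Exceptional subspaces}
The bounds \eqref{e:RegR} and \eqref{e:RegM} will suffice unless $j<p$ and $w_p\in\omega R$. We show that in this case $W$ has a large intersection with one of the graphs
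$$\Gamma_\lambda=\{(x,\lambda Jx)\ |\ x\in V\}.$$
Divisibility conditions of this kind occur in Kulkarni's calculus of double forms \cite{Ku}; we give a direct argument.

\begin{Lem}\label{l:exceptional}
If $j<p$ and $w_p\in\omega R$, then $\dim(W\cap\Gamma_\lambda)\geq m-p$ for some $\lambda\in\Q$.
\end{Lem}
\begin{proof}
We extend scalars to $\C$. Let $A,A'\subset V$ have dimension $p$, and let $Y'\subset V^*$ be the annihilator of $A'$. Restrict the component of degree $2p$ of $\Theta(z_1\wedge\dots\wedge z_m)$ to $A\oplus A'\subset V\oplus V$, where it is a form of top degree. This defines a nonzero alternating $m$-form in the $z_i$. It vanishes when $z_1=(x,y)\in A\oplus Y'$, because $y'$ restricts to zero and $\iota_x$ commutes with the restriction. It is therefore the pullback of a volume form on the $m$-dimensional space $(V\oplus V^*)/(A\oplus Y')$. If $JA\subseteq Y'$ then $\omega$, and hence $w_p$, restricts to zero. We conclude that
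\begin{equation}\label{e:meet}
W\cap(A\oplus Y')\neq0\quad\text{whenever $\dim A=p$, $\dim Y'=m-p$ and $JA\subseteq Y'$.}
\end{equation}

The projection of $W$ to $V$ has codimension at most $j<p$. So for $A$ in a dense open subset of the Grassmannian, $W\cap(A\oplus V^*)$ has dimension $p$. For such $A$ we must have $W\cap(A\oplus JA)\neq0$. Otherwise $W\cap(A\oplus V^*)$ would project isomorphically to a subspace $Y\subset V^*$ with $Y\cap JA=0$, and a complement $Y'\supseteq JA$ of $Y$ would violate \eqref{e:meet}.

Let $\widetilde W=\{(x,\tilde x)\in V\oplus V\ |\ (x,J\tilde x)\in W\}$. As $\rank J\geq m-1$, we have $\dim\mathbb P\widetilde W\leq m$. We have shown that a generic $A$ contains both entries of some nonzero element of $\widetilde W$. Containing two given independent vectors is a condition on $A$ of codimension $2(m-p)>m$, so the elements with independent entries cannot account for a generic $A$. Containing one given nonzero vector has codimension $m-p$. Therefore the variety of points of $\mathbb P\widetilde W$ of the form $[(bx,ax)]$ has dimension at least $m-p$. Some fiber of its map to $(a:b)\in\mathbb P^1$ has dimension at least $m-p-1$. For this $(a:b)$,
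$$\dim\{x\in V\ |\ (bx,aJx)\in W\}\geq m-p.$$
If $b=0$, then $\dim(W\cap(0\oplus V^*))\geq m-p-1>p$. But this dimension equals the codimension of the projection of $W$ to $V$, which is less than $p$. So $b\neq0$, and $\lambda=a/b\in\C$ satisfies $\dim(W\cap\Gamma_\lambda)\geq m-p$.

Distinct graphs meet in dimension at most one, and $2(m-p)-1>m$. Hence $\lambda$ is unique. Since $W$ and $J$ are rational, $\lambda$ is fixed by all automorphisms of $\C$, and so it is rational.
\end{proof}

\begin{Lem}\label{l:height}
In the situation of Lemma \ref{l:exceptional}, write $\lambda=a/q$ in lowest terms with $q\geq1$. For all $t\in\R$,
$$\|w(t)\|\gg T^{-\eta}P^{2j}\big(q\max\{1,T^2|t-a/q|\}\big)^{n-p-j}.$$
\end{Lem}
\begin{proof}
Let $d=n-p-j>0$ and consider the vector-valued polynomial $\varphi(u)=w(u)_{n-j}$. By \eqref{e:flow} and \eqref{e:Lefschetz} it has degree $n-2j$ and leading coefficient $\omega^{n-2j}w_j/(n-2j)!$. By Lemma \ref{l:exceptional}, the vectors $y_i-\lambda Jx_i$ span a space of dimension at most $p$, so $w(\lambda)_i=0$ for $i>p$. Since $w(u)=e^{(u-\lambda)\omega}w(\lambda)$, the polynomial $\varphi$ vanishes to order at least $d$ at $\lambda$.

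The coefficients of $\varphi$ are integral, so by Gauss's lemma the leading one is divisible by $q^d$. Multiplication by $\omega^{n-2j}$ is a fixed injective integral map on $R_{2j}$. Hence $Cq^{-d}w_j\in R_{2j}(\Z)$ for a positive integer $C$ depending only on $J$, and \eqref{e:RegR} gives
\begin{equation}\label{e:wj}
\|w_j\|\gg q^dT^{-\eta}P^{2j}.
\end{equation}

Next let $\omega_T=T^{-2}\omega$. In the orthonormal basis $u_1/T,\dots,u_n/T,L/\e$, its coefficient matrix converges as $T\to\infty$ to that of $J|_{\ker L}\oplus0$, which has rank $n$. So $\omega_T$ is bounded, and \eqref{e:Lefschetz} applied to the limit gives $\|\omega_T^{n-2j}w_j\|\gg\|w_j\|$. It follows that the polynomial
$$\varphi(t+T^{-2}u)=\big(e^{u\omega_T}w(t)\big)_{n-j}$$
has coefficients of norm $O(\|w(t)\|)$, and a leading coefficient of norm $\gg\|w_j\|$. It has a zero of order at least $d$ at $u=T^2(\lambda-t)$. Take its inner product with the unit vector in the direction of the leading coefficient. The Mahler measure of the resulting scalar polynomial is at most the sum of the absolute values of its coefficients, so
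$$\|w_j\|\max\{1,T^2|t-\lambda|\}^d\ll\|w(t)\|.$$
Together with \eqref{e:wj} this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:covolume}]
Write $z_i=(x_i,y_i-tJx_i)$, so that the quantity to be bounded is $\|w(t)\|$. If $w_p\notin\omega R$, then \eqref{e:invariants} and \eqref{e:RegM} give $\|w(t)\|\gg T^{k-\eta}\delta^{\mu_k/s}$. If $j\geq p$, then \eqref{e:invariants} and \eqref{e:RegR} give $\|w(t)\|\gg T^{-\eta}P^k$. In the remaining case Lemma \ref{l:height} applies. Since $t\notin\fM$ and $n-p\geq k$, it gives
$$\|w(t)\|\gg T^{-\eta}P^{2j}P_0^{n-p-j}\geq T^{-\eta}P_0^k=T^{-(k+1)\eta}P^k.$$
By \eqref{e:H} and the choice of $\eta$, each of the three bounds is at least $T^{4+2\nu_0}$.
\end{proof}

\subsection{Proof of main results}\label{s:proofs}
We first check that $\kappa_0(n,r)\geq r-14$ for $n\geq15$ and $r\leq n$. Choose an integer $p$ for which $y=2p/(n-1)$ lies in $[\frac12,\frac23]$. Then $3\leq p\leq n/3$, and
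$$(n-1)\Big(1-\frac2p\Big)\Big(1-\frac2{n+3-2p}\Big)\geq n-1-\frac4y-\frac2{1-y}\geq n-13.$$
Hence $\kappa_0(n,r)\geq r-14\frac{r+1}{n+1}\geq r-14$.

\begin{proof}[Proof of Theorem \ref{t:count}]
After scaling we may assume that $Q$ is integral. Take $F$ and $L$ as in \eqref{e:example}. The coefficients of $L$ span the same $\Q$-vector space as $1,\alpha_1,\dots,\alpha_n$, so $L$ is $(r+1)$-regular by Theorem \ref{t:regular}. Summing over $y$ shows that $G(a/q)=0$ for $q>1$, so $\fS=1$.

Fix $\kappa'\in(\kappa,\kappa_0(n,r))$ and let $\e=T^{-\kappa'}$. Choose a non-negative $\phi\in C_c^\infty(\R)$ whose integer translates sum to $1$. We apply Theorem \ref{t:slab} with exponent $\kappa'$, with $\Psi=\Phi\otimes\phi$, and with $x_0=(0,\xi-Q(\alpha))$, for which $Jx_0=0$. Evaluating $\fJ$ by Fourier inversion in $y$, we get, uniformly in $\xi\in\R$,
$$\sum_{v\in\Z^n}\Phi\Big(\frac vT\Big)\phi\Big(\frac{Q_\alpha(v)-\xi}\e\Big)=\int_{\R^n}\Phi\Big(\frac vT\Big)\phi\Big(\frac{Q_\alpha(v)-\xi}\e\Big)dv+O(\e T^{n-2-\nu}).$$
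Both sides are $O(\e T^{n-2})$. Now sum over $\xi\in I\cap\e\Z$. The sum of the corresponding functions $\phi((\cdot-\xi)/\e)$ differs from the indicator of $I$ by at most a sum of $O(1)$ such functions. The total error is thus $O(|I|T^{n-2-\nu}+\e T^{n-2})$, and $\e\leq|I|T^{\kappa-\kappa'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}, Corollary \ref{c:definite} and Theorem \ref{t:curves}]
Suppose that $Q$ is indefinite. Choose $v_0$ with $Q(v_0)=0$ and $|v_0|=\frac12$, and let $\Phi\geq0$ be supported in the unit ball and equal to $1$ near $v_0$. We have $Q_\alpha(Tv)=T^2Q(v+\alpha/T)$, and $Q$ is a submersion near $v_0$. So if $c$ is small, the integral in Theorem \ref{t:count} is $\gg|I|T^{n-2}$ for every $I\subseteq[-2cT^2,2cT^2]$. Taking $I=(\xi-T^{-\kappa},\xi+T^{-\kappa})$ proves Theorem \ref{t:main}.

If $Q$ is positive definite, take $T=\sqrt\lambda$, $I=[\lambda,\lambda+h]$ and $\Phi=1$ on $\{Q\leq4\}$. The integral is then $\vol\{Q\leq1\}((\lambda+h)^{n/2}-\lambda^{n/2})$, which gives Corollary \ref{c:definite}.

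These arguments used the algebraicity of $\alpha$ only through the regularity of $L$. So Theorem \ref{t:curves} follows from part (2) of Theorem \ref{t:regular}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:quadric}]
For (1), apply Theorem \ref{t:slab} with $F=Q-N$, $s=m$ and a fixed $x_0$ with $L(x_0)=\xi$. The polynomial $F$ has a nonsingular integer zero. By Hensel's lemma all factors of the absolutely convergent Euler product for $\fS$ are positive, so $\fS>0$.

Let $Q_1$ be $Q|_{\ker L}$ in the coordinates $u_1,\dots,u_n$. Then $T^{-2}F(x_0+g_T^{-1}y)\to Q_1(y_1,\dots,y_n)$. Take $\Psi\geq0$ to be a bump function concentrated near $(y_0,0)$, where $y_0$ is a small nonzero zero of $Q_1$. By \eqref{e:GI} and dominated convergence,
$$X^{-1}T^2\fJ\to\int_\R\int_{\R^m}\Psi(y)e(\tau Q_1(y_1,\dots,y_n))\,dy\,d\tau=\int_{Q_1=0}\frac{\Psi}{|\nabla Q_1|}\,d\sigma>0,$$
where $\sigma$ is surface measure. So for large $T$ the support of $\Psi_T$ contains an integer zero of $F$, which proves (1).

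For (2), since $Q$ is indefinite we can choose $N\in Q(\Z^m\setminus\{0\})$ with $(\xi-N)/\theta>0$. Now apply (1) with target $\sqrt{(\xi-N)/\theta}$ and a slightly larger $\kappa$.
\end{proof}

\section{Upper bounds for slopes}\label{s:slopes}
In this section $V$ is any complex vector space of dimension $m\geq3$, with a symmetric bilinear form $J$. We fix a basis $L_1,\dots,L_m$ of $V^*$ and write $\deg_i=\deg_{L_i}$.

\begin{Thm}\label{t:slope}
\begin{enumerate}
\item Every subspace $U\subseteq R_k$ satisfies $\sum_i\deg_iU\leq k\dim U$.
\item Assume that $J$ is non-degenerate, or that $J|_{\ker L_i}$ is non-degenerate for every $i$. For $0\leq k<m$, every subspace $U\subseteq M_k$ satisfies
$$\sum_{i=1}^m\deg_iU\leq mf(k,m)\dim U.$$
\end{enumerate}
\end{Thm}

We prove (2) by induction on $m$, restricting to the common kernel of one or two of the $L_i$. Filtering by powers of ideals and identifying the graded pieces is a familiar device in applications of the Subspace Theorem; see Corvaja and Zannier \cite{CZ}. Here the point is to remove forms of above-average degree, which leads to a convexity inequality solved by $f$.

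\subsection{Graded pieces}
The degree of a subspace is defined by the same formula for any finite decreasing filtration $\cF$. Suppose that a second filtration is given, with graded pieces $\gr^a$, and give each piece the filtration induced by $\cF$. Since $\gr^a(U\cap\cF^c)\subseteq\gr^aU\cap\gr^a\cF^c$, we have
\begin{equation}\label{e:subadd}
\dim U=\sum_a\dim\gr^aU,\qquad\deg U\leq\sum_a\deg\gr^aU.
\end{equation}
In particular, filtering a direct sum by partial sums, we see that
\begin{equation}\label{e:sums}
\begin{gathered}
\text{a bound $\textstyle\sum_i\deg_iU\leq\mu\dim U$ that holds for all subspaces of each}\\
\text{summand holds for all subspaces of a direct sum of filtered spaces.}
\end{gathered}
\end{equation}
The lines spanned by the monomials in $L_i,L_i'$ split all $m$ filtrations of $R_k$, and each has total degree $k$. This proves part (1) of Theorem \ref{t:slope}.

For $B\subset\{1,\dots,m\}$ let $V_B=\bigcap_{i\in B}\ker L_i$. By a \textit{$B$-monomial} we mean a monomial in the elements $L_i,L_i'$ with $i\in B$. Let $\mathfrak a_B$ be the ideal generated by these elements, so that $M/\mathfrak a_BM=M(V_B)$. We filter $M_k$ by the subspaces $M_k\cap\mathfrak a_B^aM$. Multiplication gives a natural map
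\begin{equation}\label{e:graded}
\bigoplus_{\mathsf m}\mathsf m\otimes M_{k-a}(V_B)\longrightarrow\gr^aM_k,
\end{equation}
where $\mathsf m$ runs over the $B$-monomials of degree $a$.

\begin{Lem}\label{l:graded}
Assume that $|B|\leq2$, that $J|_{V_B}$ is non-degenerate and that $k\leq m-3$. Then \eqref{e:graded} is an isomorphism. Each $L_l$ induces on the left side a direct sum of filtrations of the summands. For $l\notin B$, the filtration of each summand is the one defined by $L_l|_{V_B}$. For $l\in B$, the filtration of the summand indexed by $\mathsf m$ has a single jump, at the number of factors of $\mathsf m$ from $\{L_l,L_l'\}$.
\end{Lem}
\begin{proof}
Fix $l\notin B$ and let $B'=B\cup\{l\}$. Restriction to a hyperplane lowers the rank of a form by at most two. So $J$ has rank at least $m-4\geq k-1$ on each of the spaces $E=V,V_B,V_{B'}$. By \eqref{e:Lefschetz}, multiplication by $\omega$ is injective on $R_i(E)$ for $i\leq k-2$, and therefore
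\begin{equation}\label{e:Hilbert}
\sum_i\dim M_i(E)z^i\equiv(1-z^2)(1+z)^{2\dim E}\pmod{z^{k+1}}.
\end{equation}
Lift a homogeneous basis of $M(V_{B'})$ to a set $\mathcal B$ of homogeneous elements of $M$. Since $\mathfrak a_{B'}$ is nilpotent, the products of a $B'$-monomial and an element of $\mathcal B$ span $M$. By \eqref{e:Hilbert} the number of such products of degree $k$ is $\dim M_k$, so they form a basis of $M_k$. In the same way, the products of an $\{l\}$-monomial and an element of $\mathcal B$ give a basis of $M(V_B)$ in each degree at most $k$.

The subspace $M_k\cap\mathfrak a_B^aM$ is spanned by the basis vectors whose monomial has at least $a$ factors with index in $B$. For $i\in B'$, step $c$ of the filtration defined by $L_i$ is spanned by those whose monomial has at least $c$ factors with index $i$. The assertions for the indices in $B'$ can be read off from these bases. As \eqref{e:graded} does not depend on $l$, the lemma follows.
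\end{proof}

\subsection{The induction}
\begin{proof}[Proof of Theorem \ref{t:slope} (2)]
Let $g=m-k$ and $f=f(k,m)$. If $k\leq1$, then $M_k=R_k$ and part (1) applies. If $g\leq2$, then $f\geq2$ and the bound is trivial. So we may assume that $k\geq2$ and $g\geq3$, whence $m\geq5$, and that the result holds in smaller dimensions. For $U\neq0$ put
$$d_i=\frac{\deg_iU}{\dim U},\qquad d=\frac1m\sum_id_i.$$
We need to show that $d\leq f$.

We first find a set $B$ of size $b\in\{1,2\}$ such that
\begin{equation}\label{e:block}
J|_{V_B}\text{ is non-degenerate},\qquad\sum_{i\in B}d_i\geq bd.
\end{equation}
If every $J|_{\ker L_i}$ is non-degenerate, take $B=\{i\}$ with $d_i$ maximal. Otherwise $J$ is non-degenerate. Let $(\gamma_{il})$ be the Gram matrix of the $L_i$ for the dual form, so that $J|_{V_B}$ is non-degenerate exactly when the principal minor indexed by $B$ is nonzero. As this matrix is invertible, there is a permutation $\sigma$ with $\gamma_{i\sigma(i)}\neq0$ for all $i$. By averaging, there is $i$ such that $d_i+d_l\geq2d$ for $l=\sigma(i)$. If $\gamma_{ii}\gamma_{ll}\neq0$, then one of $\{i\}$, $\{l\}$ satisfies \eqref{e:block}. If not, then $i\neq l$, and $B=\{i,l\}$ has minor $-\gamma_{il}^2\neq0$ and satisfies \eqref{e:block}.

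Now filter by powers of $\mathfrak a_B$ and let $\pi_a=\dim\gr^aU/\dim U$. This is a probability distribution on $0\leq a\leq\min\{k,2b\}$, and we denote its mean by $\bar a$. By Lemma \ref{l:graded}, \eqref{e:subadd} and \eqref{e:sums},
$$bd\leq\sum_{i\in B}d_i\leq\bar a,\qquad\sum_{l\notin B}d_l\leq(m-b)\sum_a\pi_af(k-a,m-b).$$
The last bound uses the induction hypothesis for $V_B$, which applies since $m-b\geq3$ and $k-a<m-b$. Adding the two upper bounds gives $md\leq\sum_a\pi_a\psi(a)$, where
$$\psi(a)=a+\frac{m-b}{m-b-2}\Big(k-a-2+\frac{2(m-b)}{g-b+a}\Big).$$
The function $\psi$ is convex and decreasing on $[0,2b]$. Let $\chi$ be the affine function that agrees with it at $0$ and $2b$. Then $\chi$ is decreasing and $\psi\leq\chi$ on $[0,2b]$, so
\begin{equation}\label{e:chord}
md\leq\chi(\bar a)\leq\chi(bd).
\end{equation}

On the other hand,
$$\chi(bf)=bf+\frac{m-b}{m-b-2}\Big(k-bf-2+2(m-b)\frac{g+b-bf}{g^2-b^2}\Big).$$
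Since $b\leq2$, we have $f=\frac{k(g+2)}{g(m-2)}\geq\frac{k(g+b)}{g(m-b)}$, and hence
$$\frac{g+b-bf}{g^2-b^2}\leq\frac{g(m-b)-bk}{g(m-b)(g-b)}=\frac{m}{g(m-b)}.$$
Using also that $k-2+2m/g=(m-2)f$, we obtain
$$\chi(bf)\leq bf+\frac{m-b}{m-b-2}(m-2-b)f=mf.$$
If $d>f$, then \eqref{e:chord} would give $mf<md\leq\chi(bf)\leq mf$, which is absurd. So $d\leq f$.
\end{proof}

\section{Regularity of linear forms}\label{s:regular}
We return to the setting of Section \ref{s:notation} and prove Theorem \ref{t:regular}. Throughout, $(N,\mu)$ stands for either $(R_k,k/s)$, or $(M_k,\mu_k/s)$ with $k<m$. We must show that
\begin{equation}\label{e:goal}
|x|_\delta\gg_\eta\delta^{\mu+\eta}\qquad(0\neq x\in N(\Z),\ 0<\delta\leq1).
\end{equation}
That slopes govern such estimates is the principle of Faltings and W\"ustholz \cite{FW} for algebraic data; for manifolds see Breuillard and de Saxc\'e \cite{BdS}. We include the short deductions needed here.

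\subsection{Algebraic forms}
We use the following form of the Subspace Theorem \cite[Chapter VI]{Sch}.

\begin{thm*}[Schmidt]
Let $\ell_1,\dots,\ell_d$ be linearly independent linear forms in $d$ variables with algebraic coefficients, and let $\eta>0$. The nonzero $x\in\Z^d$ with $|\ell_1(x)\cdots\ell_d(x)|<|x|^{-\eta}$ lie in finitely many proper subspaces of $\Q^d$, provided $d\geq2$.
\end{thm*}

\begin{proof}[Proof of Theorem \ref{t:regular} (1)]
The Galois conjugates of $L$ span a complex space of dimension $s$. Choose linearly independent conjugates $L_1,\dots,L_s$. They all satisfy \eqref{e:nondeg}, which is a Zariski open condition, so we can extend them to a basis $L_1,\dots,L_m$ of forms satisfying \eqref{e:nondeg}. If $U\subseteq N$ is a rational subspace, then $\deg_{L_i}U=\deg_LU$ for $i\leq s$, by Galois conjugation. All degrees are non-negative, so Theorem \ref{t:slope} gives
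$$\deg_LU\leq\mu\dim U.$$

Suppose that \eqref{e:goal} fails. Then there are nonzero $x_i\in N(\Z)$ and $\delta_i\in(0,1]$ with $|x_i|_{\delta_i}\leq\delta_i^{\mu+\eta}/i$. Since $|x|_\delta\geq\delta^2|x|$, we have $\delta_i\to0$ and $|x_i|\leq\delta_i^{-2}$. Let $U$ be a rational subspace of least dimension $d$ that contains $x_i$ for infinitely many $i$, and keep only these $i$.

Choose a real algebraic basis of $U$ adapted to the filtration $U\cap\cF^a$, and let $\ell_1,\dots,\ell_d$ be the dual basis. Then $\ell_h$ vanishes on $U\cap\cF^{a_h+1}$, where the $a_h\in\{0,1,2\}$ satisfy $\sum_ha_h=\deg_LU$. For $x\in U$ this gives
$$|\ell_h(x)|\ll\dist(x,\cF^{a_h+1})\leq\delta^{-a_h}|x|_\delta.$$
Consequently
$$\prod_{h=1}^d|\ell_h(x_i)|\ll\delta_i^{d(\mu+\eta)-\deg_LU}\leq\delta_i^{\eta}.$$
If $d=1$ this is impossible, since $|\ell_1(x_i)|\gg1$. If $d\geq2$, the product is less than $|x_i|^{-\eta/3}$ for large $i$. By the Subspace Theorem, some proper rational subspace of $U$ then contains $x_i$ for infinitely many $i$, contrary to the choice of $U$.
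\end{proof}

\subsection{Generic forms on manifolds}
We use Kleinbock's quantitative non-divergence theorem \cite[Theorem 2.2]{Kl}. Its hypothesis on good functions holds uniformly for a finite-dimensional space of analytic functions, by \cite[Proposition 3.4]{KM}. Together these give the following.

\begin{thm*}[Kleinbock, Kleinbock--Margulis]
Let $z\mapsto h_z\in\mathrm{GL}(N)$ be analytic on $D$. Every point of $D$ lies in a ball $B\subset D$ for which there are $C,\gamma>0$ with the following property. Let $g\in\mathrm{GL}(N)$ and $0<\rho\leq1$, and assume that
$$\sup_{z\in B}|gh_z(x_1\wedge\dots\wedge x_l)|\geq\rho^l$$
for all $l\geq1$ and all linearly independent $x_1,\dots,x_l\in N(\Z)$. Then for $0<\theta\leq1$, the set of $z\in B$ for which $gh_zN(\Z)$ has a nonzero vector shorter than $\theta\rho$ has measure at most $C\theta^\gamma$.
\end{thm*}

\begin{proof}[Proof of Theorem \ref{t:regular} (2)]
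Here $s=m$. Write $L_z=y+\nabla Q(\alpha(z))\cdot v$. Let $h_z$ be the automorphism of $V^*$ that fixes each $v_i$ and sends $L_z$ to $y$. Since $\omega$ does not involve $y$ or $y'$, the map $h_z$ acts on $N$, and $N$ is graded by the number of factors from $\{y,y'\}$. Let $g_\delta$ act as $\delta^a$ on the piece of grade $a$. For the filtration defined by $L_z$ we then have $|x|_\delta\asymp_z|g_\delta h_zx|$.

Let $B$ be a ball as above. By analyticity $\alpha(B)$ lies in no affine hyperplane, so there are $z_1,\dots,z_m\in B$ for which the $L_{z_i}$ form a basis of $V^*$. Let $U\subseteq N$ be a real subspace of dimension $l$, represented by a unit vector $\mathbf u\in\bigwedge^lN$. Using an adapted basis of $U$, we see that the lowest grade occurring in $h_z\mathbf u$ is $\deg_{L_z}U$. By Theorem \ref{t:slope}, this is at most $\mu l$ for one of the $z_i$. So the largest of the norms of the projections of $h_{z_1}\mathbf u,\dots,h_{z_m}\mathbf u$ to the grades at most $\mu l$ is positive. By compactness of the Grassmannian it is bounded below independently of $U$. Hence
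$$\sup_{z\in B}|g_\delta h_z\mathbf u|\gg\delta^{\mu l}.$$

We may therefore apply the theorem with $g=g_\delta$, with $\rho=c\delta^\mu$ for a small constant $c>0$, and with $\theta=\delta^\eta$. The measures of the exceptional sets are summable along $\delta=2^{-i}$. By the Borel--Cantelli lemma, for almost every $z\in B$ the bound \eqref{e:goal} holds for these $\delta$, and hence for all $\delta$. To finish, cover $D$ by countably many such balls and let $\eta\to0$ along a sequence.
\end{proof}

\end{document}
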